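\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{poof}{\textit{Proof:  }}{~\hfill\rule{2mm}{3mm}\vspace{.2in}}

\def\Acal{\mathcal{A}}
\def\Pcal{\mathcal{P}}
\def\Rcal{\mathcal{R}}
\def\Rbb{\mathbb{R}}
\def\Ra{\Rightarrow}

\begin{document}

\title{SB-labellings of Semidistributive Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
McConville proved that finite meet-semidistributive lattices are crosscut-simplicial. He left open whether they all admit SB-labellings, and whether all crosscut-simplicial lattices admit a weaker kind of labelling. We strengthen his theorem by showing that every meet-semidistributive lattice has a labelling of the weaker kind, and that one further axiom on the labels characterizes meet-semidistributivity. We then answer both questions in the negative. SB-labellings can fail to exist even for the semidistributive chamber poset of an arrangement in $\Rbb^3$, and for a Cambrian lattice of type $D_4$, although they exist for all lattice quotients of the weak order in types $A$ and $B$. Finally, we prove that it is NP-complete to decide whether a semidistributive lattice has an SB-labelling.
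\end{abstract}

\section{Introduction}\label{sec_introduction}

An SB-labelling is an edge labelling of a finite lattice which certifies that each open interval has the homotopy type of a sphere or a ball, and hence that the M\"obius function is everywhere $0$ or $\pm1$. Hersh and M\'esz\'aros defined these labellings and constructed them for distributive lattices, weak orders and Tamari lattices (\cite{HM} Section 5). Further examples are the join-distributive lattices \cite{Muhle} and the $s$-weak orders \cite{Lacina}.

McConville \cite{McC} isolated the property responsible for this topology. A lattice is \emph{crosscut-simplicial} if no upper cover of an element $x$ lies below the join of the other upper covers of $x$. He proved that meet-semidistributive lattices have this property (\cite{McC} Theorem 1.2). He also introduced a relaxed labelling, which we call a \emph{weak SB-labelling} and recall in Section \ref{sec_CSL}. For the existence of these labellings one has
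$$\mbox{SB-labelling}\ \Ra\ \mbox{weak SB-labelling}\ \Ra\ \mbox{crosscut-simplicial}.$$
Two questions were left open in \cite{McC}. Does every meet-semidistributive lattice have an SB-labelling? Does every crosscut-simplicial lattice have a weak SB-labelling?

Since then, Barnard has shown that a join-semidistributive lattice is crosscut-simplicial only if it is meet-semidistributive \cite{Barnard}, and Defant and Williams have shown that semidistrim lattices, which include the trim lattices, are crosscut-simplicial (\cite{DW} Theorem 8.1). We know of no earlier answer to either question.

Our first theorem contains both McConville's theorem and Barnard's converse. It involves the following condition on a labelling $\lambda$.
\begin{itemize}
\item[(SB3)] If $x\lessdot y$, then a saturated chain from $x$ to $z$ contains the label $\lambda(x,y)$ if and only if $y\leq z$.
\end{itemize}

\begin{theorem}\label{thm_main_semi}
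For a finite lattice $L$, these conditions are equivalent.
\begin{enumerate}
\item $L$ is meet-semidistributive.
\item $L$ has a weak SB-labelling satisfying (SB3).
\item $L$ is crosscut-simplicial and has a labelling satisfying (SB3).
\end{enumerate}
\end{theorem}

The theorem of Defant and Williams has no such strengthening, and the second question has a negative answer.

\begin{theorem}\label{thm_main_trim}
There is a trim, crosscut-simplicial lattice with no weak SB-labelling.
\end{theorem}

The first question also has a negative answer. A small counterexample is given in Section \ref{sec_semidistributive}, but the failure persists in the geometric families that motivated the question. A poset of chambers $\Pcal(\Acal,c_0)$ is a crosscut-simplicial lattice exactly when it is a semidistributive lattice, and exactly when $(\Acal,c_0)$ is bineighborly (\cite{McC} Theorem 1.3). By Theorem \ref{thm_main_semi}, being a lattice with a weak SB-labelling is a fourth equivalent condition. The word ``weak'' cannot be removed.

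\begin{theorem}\label{thm_main_chamber}
There is an arrangement of ten planes in $\Rbb^3$ with a poset of chambers that is a semidistributive lattice and has no SB-labelling.
\end{theorem}

Lattice quotients inherit the crosscut-simplicial property (\cite{McC} Theorem 1.1). Since the Tamari lattice is a quotient of the weak order of type $A$, one might expect SB-labellings on all quotients of weak orders, or at least on all Cambrian lattices \cite{ReadingCambrian}. This depends on the type.

\begin{theorem}\label{thm_main_quotient}
Let $W$ be a finite Coxeter group.
\begin{enumerate}
\item If $W$ has type $A_n$ or $B_n$, then every lattice quotient of its weak order has an SB-labelling.
\item If $W$ has type $D_n$ with $n\geq4$, or type $E_6$, $E_7$ or $E_8$, then some Cambrian lattice of $W$ has no SB-labelling.
\end{enumerate}
\end{theorem}

We do not decide the types $F_4$, $H_3$ and $H_4$.

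These examples raise the problem of characterizing the semidistributive lattices that do have an SB-labelling. Unless $\mathrm{P}=\mathrm{NP}$, no characterization can be tested in polynomial time.

\begin{theorem}\label{thm_main_NP}
It is NP-complete to decide whether a lattice, given by its Hasse diagram, has an SB-labelling. This remains true for congruence-uniform lattices, and in particular for semidistributive lattices.
\end{theorem}

Section \ref{sec_CSL} contains the definitions and the proof of Theorem \ref{thm_main_trim}. We prove Theorem \ref{thm_main_semi} in Section \ref{sec_semi} and Theorem \ref{thm_main_chamber} in Section \ref{sec_chamber}. Quotients are treated in Section \ref{sec_quotient}. In Section \ref{sec_doubling} we use doublings to prove Theorem \ref{thm_main_NP}.

\section{Crosscut-simplicial lattices}\label{sec_CSL}

All lattices in this paper are finite. An \emph{edge} is a covering relation $x\lessdot y$, and a \emph{labelling} assigns a label $\lambda(x,y)$ to each edge. Consider the following conditions, imposed for every element $x$ and every set $B$ of upper covers of $x$.
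\begin{itemize}
\item[(SB1)] The edges going up from $x$ have distinct labels.
\item[(SB2)] The set of labels on any saturated chain from $x$ to $\bigvee B$ equals $\{\lambda(x,y):\ y\in B\}$.
\item[(SB2$'$)] For each upper cover $y$ of $x$, a saturated chain from $x$ to $\bigvee B$ contains $\lambda(x,y)$ if and only if $y\in B$.
\end{itemize}
An \emph{SB-labelling} satisfies (SB1) and (SB2). A \emph{weak SB-labelling} satisfies (SB1) and (SB2$'$). Both kinds restrict to intervals.

A \emph{cell} is an interval $[x,y\vee z]$ where $y$ and $z$ are distinct upper covers of $x$. SB-labellings may be recognized on cells.

\begin{theorem}[Hersh-M\'esz\'aros \cite{HM} Theorem 3.5]\label{thm_cells}
A labelling is an SB-labelling if and only if, whenever $y\neq z$ cover $x$, we have $\lambda(x,y)\neq\lambda(x,z)$ and every maximal chain of $[x,y\vee z]$ has label set $\{\lambda(x,y),\lambda(x,z)\}$.
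\end{theorem}

We will use two simple observations several times.

\begin{lemma}\label{lem_transfer}
Let $\lambda$ be an SB-labelling, and let $y\neq z$ cover $x$. If $z\lessdot t$ and $y\leq t$, then $[x,t]$ is a cell and $\lambda(z,t)=\lambda(x,y)$. In particular, opposite edges of a square $x\lessdot y,z\lessdot t$ have equal labels.
\end{lemma}

\begin{poof}
We have $z<y\vee z\leq t$, so $t=y\vee z$. The chain $x\lessdot z\lessdot t$ contains $\lambda(x,y)$, and its first edge has a different label.
\end{poof}

\begin{lemma}\label{lem_fixed}
Let $f$ be an injective function on $\{1,2,3\}$. If there is a $w$ such that each set $\{i,w,f(i)\}$ has at most two elements, then $f$ has a fixed point.
\end{lemma}

\begin{poof}
Otherwise $w\in\{i,f(i)\}$ for all three values of $i$. But each of the equations $w=i$ and $w=f(i)$ holds for at most one $i$.
\end{poof}

An element $x$ is \emph{left modular} if no edge $y\lessdot z$ satisfies both $x\wedge y=x\wedge z$ and $x\vee y=x\vee z$. A lattice is \emph{trim} if, for some $\ell$, it has $\ell$ join-irreducibles, $\ell$ meet-irreducibles, and a maximal chain of length $\ell$ consisting of left modular elements \cite{Thomas}.

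\medskip

\begin{poof}(of Theorem \ref{thm_main_trim})
Start with the Boolean lattice of subsets of $[5]=\{1,\ldots,5\}$. Insert new elements $p$, $r$ and $q$, in this order, with
$$\emptyset\lessdot p\lessdot[1],\qquad [4]\lessdot r\lessdot[5],\qquad p\lessdot q\lessdot r.$$
Each step places a doubly irreducible element between two comparable elements, so the result is a lattice $T$ containing the Boolean lattice as a sublattice.

The five atoms $p,\{2\},\ldots,\{5\}$ have join $[5]$. A weak SB-labelling would therefore have five distinct labels on every maximal chain. But $\emptyset\lessdot p\lessdot q\lessdot r\lessdot[5]$ has only four edges.

To see that $T$ is crosscut-simplicial, we need only consider elements with at least three upper covers. These are subsets of size at most two. The nonempty ones have the same upper covers as in the Boolean lattice. For the empty set, note that $[5]-\{i\}$ lies above all the atoms except the $i$th.

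Finally, $T$ has seven join-irreducibles, namely $p$, $q$ and the singletons, and dually seven meet-irreducibles. Let $x$ belong to the chain
$$\emptyset\lessdot p\lessdot[1]\lessdot[2]\lessdot[3]\lessdot[4]\lessdot r\lessdot[5].$$
We check that $x$ distinguishes the ends of each edge by a meet or a join. This is clear for edges of the chain itself. For an edge between two subsets it follows from distributivity, because $p\mapsto[1]$, $r\mapsto[4]$ defines a lattice retraction of $T-\{q\}$ onto the Boolean lattice. For $p\lessdot q$, the joins differ if $x\leq[4]$ and the meets differ if $x\geq r$. The edge $q\lessdot r$ is dual. Hence $T$ is trim.
\end{poof}

\section{Semidistributive Lattices}\label{sec_semi}

Recall that $L$ is \emph{meet-semidistributive} when $a\wedge c=b\wedge c$ always implies $(a\vee b)\wedge c=a\wedge c$. The dual property is \emph{join-semidistributivity}, and a \emph{semidistributive} lattice has both. For an edge $x\lessdot y$, put
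$$K(x,y)=\{z:\ z\wedge y=x\}=\{z:\ z\geq x,\ z\ngeq y\}.$$
We say that $x\lessdot y$ is \emph{perspective} to an edge $u\lessdot v$ if $u\in K(x,y)$ and $y\leq v$. A labelling satisfying (SB3) gives equal labels to perspective edges, as one sees from a saturated chain $x\lessdot\cdots\lessdot u\lessdot v$.

The labelling $\kappa$ in the next lemma and its dual are standard; see for instance \cite{Barnard,RST}, and \cite{MMT} for a recent use on maximal chains. We include the short proof.

\begin{lemma}\label{lem_kappa}
A lattice is meet-semidistributive if and only if every set $K(x,y)$ has a greatest element $\kappa(x,y)$. In this case perspective edges have the same value of $\kappa$.
\end{lemma}

\begin{poof}
Meet-semidistributivity makes $K(x,y)$ closed under joins. Conversely, if $x=a\wedge c=b\wedge c<(a\vee b)\wedge c$, choose $y$ with $x\lessdot y\leq(a\vee b)\wedge c$. Then $a$ and $b$ lie in $K(x,y)$ but have no upper bound in it.

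Let $x\lessdot y$ be perspective to $u\lessdot v$. Then $v=u\vee y$, so $K(u,v)$ consists of the elements of $K(x,y)$ above $u$. One of these is $\kappa(x,y)$.
\end{poof}

\begin{poof}(of Theorem \ref{thm_main_semi})
$(1)\Ra(2)$: We use the labelling $\kappa$. Let $x\lessdot y$, and take a saturated chain from $x$ to $z$. If $y\leq z$, then the chain leaves $K(x,y)$ along some edge, which has label $\kappa(x,y)$ by Lemma \ref{lem_kappa}. Conversely, suppose an edge $u\lessdot v$ of the chain has $\kappa(u,v)=\kappa(x,y)$. Then $v\nleq\kappa(x,y)$, so $v\notin K(x,y)$ and $y\leq v\leq z$. This proves (SB3).

If $B$ is a set of upper covers of $x$ not containing $y$, then $B\subseteq K(x,y)$, so $y\nleq\bigvee B$. Now (SB1) and (SB2$'$) follow from (SB3).

$(2)\Ra(3)$: If an upper cover $y\notin B$ of $x$ were below $\bigvee B$, then a chain through $y$ would violate (SB2$'$).

$(3)\Ra(1)$: Let $\lambda$ satisfy (SB3), and suppose some $K=K(x,y)$ has more than one maximal element. Choose $u\in K$ maximal subject to lying below two distinct maximal elements $m,m'$ of $K$. Then $u=m\wedge m'$.

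We claim that $u\vee y$ covers $u$. Every element strictly above $m$ is above $y$, so $m\lessdot m\vee y$, and $x\lessdot y$ is perspective to this edge. On any saturated chain from $u$ to $u\vee y$, let $p\lessdot q$ be the edge with $p\leq m$ and $q\nleq m$. Since $q\leq m\vee y$, this edge is also perspective to $m\lessdot m\vee y$. Thus $\lambda(p,q)=\lambda(x,y)$. By (SB3) we get $y\leq q$, so $q=u\vee y$. It follows that every $v$ with $u\leq v<u\vee y$ lies below $m$. By symmetry it lies below $m'$, so $v=u$. This proves the claim.

Choose upper covers $z\leq m$ and $z'\leq m'$ of $u$. Neither is $u\vee y$. As $L$ is crosscut-simplicial, $u\vee y\nleq z\vee z'$, so $z\vee z'\in K$. Let $m''$ be a maximal element of $K$ above $z\vee z'$. By the choice of $u$, only one maximal element of $K$ lies above $z$, so $m''=m$. Likewise $m''=m'$, a contradiction. Lemma \ref{lem_kappa} completes the proof.
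\end{poof}

\begin{corollary}[Barnard \cite{Barnard}]
A join-semidistributive, crosscut-simplicial lattice is semidistributive.
\end{corollary}

\begin{poof}
Label $x\lessdot y$ by the least $j$ with $x\vee j=y$. If $j$ occurs on a saturated chain from $x$ to $z$, then $y=x\vee j\leq z$. The converse follows from the dual of Lemma \ref{lem_kappa}. So (SB3) holds.
\end{poof}

A slight change to Figure 3 of \cite{McC} already gives a semidistributive lattice with no SB-labelling. Replace one atom of a square by a Boolean lattice of rank three. This eleven-element lattice arises from the square by three interval doublings, so it is semidistributive (see Section \ref{sec_doubling}). It is a single cell, so an SB-labelling could use only two labels, yet it has an element with three upper covers. This obstruction is absent from the next two sections, where every cell is a polygon.

\section{Posets of chambers}\label{sec_chamber}

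Let $\Acal$ be a real central arrangement with a fundamental chamber $c_0$. In the poset $\Pcal(\Acal,c_0)$, chambers are ordered by inclusion of the sets of hyperplanes separating them from $c_0$. A wall of a chamber $c$ is \emph{lower} if it separates $c$ from $c_0$, and \emph{upper} otherwise. The pair $(\Acal,c_0)$ is \emph{bineighborly} if any two upper walls of a chamber meet in a codimension two face of that chamber. In this case $\Pcal(\Acal,c_0)$ is a semidistributive lattice (\cite{McC} Theorem 1.3).

Edges of $\Pcal(\Acal,c_0)$ correspond to faces of codimension one. The chambers around a face $F$ of codimension two form an interval with two maximal chains. These pass on opposite sides of $F$, and each crosses every hyperplane containing $F$ once. For a bineighborly pair these intervals are exactly the cells.

In coordinates $(x,y,t)$, let $\Acal$ consist of the ten planes
$$t=0,\qquad x=it,\quad y=it\quad(i=0,1,2),\qquad x+y=kt\quad(k=0,3,4),$$
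and let $c_0=\{x<0,\ y<0,\ t>0\}$. We identify the chambers in $t>0$ with the regions of the slice $t=1$ shown in Figure \ref{fig_arr}. The plane $t=0$ appears at infinity, divided into six arcs. Theorem \ref{thm_main_chamber} follows from the next two propositions.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,lab/.style={fill=white,inner sep=1pt,font=\scriptsize}]
\foreach \i in {0,1,2}{\draw (\i,-2.6)--(\i,4.8) (-2.6,\i)--(4.8,\i);}
\draw (-2.6,2.6)--(2.6,-2.6) (-1.8,4.8)--(4.8,-1.8) (-.8,4.8)--(4.8,-.8);
\fill (0,0) circle(.7mm) (1,2) circle(.7mm) (2,1) circle(.7mm) (2,2) circle(.7mm);
\node at (-1.5,-1.5) {$c_0$};
\node[lab] at (0,-1.5) {$1$};   \node[lab] at (-1.5,0) {$2$};
\node[lab] at (0,1.5) {$a$};    \node[lab] at (1.5,0) {$A$};
\node[lab] at (1,.5) {$b$};     \node[lab] at (.5,1) {$B$};
\node[lab] at (1,2.5) {$b'$};   \node[lab] at (2.5,1) {$B'$};
\node[lab] at (2,-1) {$d$};     \node[lab] at (-1,2) {$D$};
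\node[lab] at (2,1.5) {$d'$};   \node[lab] at (1.5,2) {$D'$};
\node[lab] at (2,3.5) {$d''$};  \node[lab] at (3.5,2) {$D''$};
\node[lab] at (-1.5,1.5) {$p_0$}; \node[lab] at (1.5,-1.5) {$q_0$};
\node[lab] at (-1,4) {$p_3$};   \node[lab] at (4,-1) {$q_3$};
\node[lab] at (.5,3.5) {$p_4$}; \node[lab] at (3.5,.5) {$q_4$};
\node[lab] at (1.5,1.5) {$r$};
\end{tikzpicture}
\caption{\label{fig_arr}\scriptsize The slice $t=1$ of $\Acal$. The four triple points are marked. Labels are constant through all other crossings.}
\end{figure}

\begin{proposition}
The pair $(\Acal,c_0)$ is bineighborly.
\end{proposition}

\begin{poof}
The upper walls of $-c$ are the lower walls of $c$. It therefore suffices to check the condition for both the upper and the lower walls of each region of the slice. The six regions having $t=0$ as a wall are
$$\{x<0,\ y<0\},\quad\{y>2,\ x+y<0\},\quad\{x<0,\ x+y>4\},\quad\{x>2,\ y>2\}$$
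and the mirror images of the middle two. These chambers are simplicial, so the condition holds for them.

Suppose another region has three upper walls $x=i$, $y=j$ and $x+y=k$. Then $k\leq i+j-1$, so its side on $x=i$ contains points with $y<j-1$. This forces $j=0$. Similarly $i=0$, and so $k<0$, which is impossible. In the same way, three lower walls would force $i=j=2$ and $k>4$. Thus there are at most two walls of each kind. The outer normals of the upper walls lie in the closed positive quadrant, and those of the lower walls lie in the opposite quadrant. Hence two walls of the same kind are consecutive sides of the region.
\end{poof}

\begin{proposition}
The lattice $\Pcal(\Acal,c_0)$ has no SB-labelling.
\end{proposition}

\begin{poof}
Suppose it has one. Call the labels of the walls $x=0$, $y=0$, $t=0$ of $c_0$ respectively $1,2,3$. The cell at a double point is a square. So each line keeps its label through a double point, and the two lines have different labels there. We may thus name the labels as in Figure \ref{fig_arr}. Let $\omega$ label the arc at infinity from west to northwest, and let $\omega'$ label the arc from northwest to north. Reading upward, we have the following cells.
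$$\begin{array}{l|l|l}
\mbox{point}&\mbox{one chain}&\mbox{the other chain}\\ \hline
(0,0)&2,\ p_0,\ a&1,\ q_0,\ A\\
(1,2)&D,\ p_3,\ b'&b,\ r,\ D'\\
(2,2)&D',\ p_4,\ d''&d',\ q_4,\ D''\\
\mbox{west}&2,\ B,\ D,\ \omega&3,\ \ldots\\
\mbox{northwest}&p_0,\ p_3,\ p_4,\ \omega'&\omega,\ \ldots\\
\mbox{north}&a,\ b',\ d'',\ \ldots&\omega',\ \ldots
\end{array}$$
In particular $B,D,\omega\in\{2,3\}$.

Claim: If $B=2$, then $b=1$ and $D',p_4,d''\in\{1,3\}$.

The labels $a$ and $p_0$ lie in $\{1,2\}$, and each meets $B$ at a double point, so $a=p_0=1$. The northwest cell therefore has labels $\{1,\omega\}$. The labels $p_3$ and $p_4$ meet $a$ at double points, and $\omega'\neq a$ by (SB1) in the north cell. Hence $p_3=p_4=\omega'=\omega$, and the north cell has labels $\{1,\omega\}$. Since $b'$ meets $p_4$ at a double point, $b'=1$.

The first chain at $(1,2)$ now reads $D,\omega,1$. It has only two labels, so $D=\omega$. The first chain of the west cell reads $2,2,\omega,\omega$ and must contain $3$, so $D=\omega=3$. Thus both the north cell and the cell at $(1,2)$ have labels $\{1,3\}$. As $b\neq D$ by (SB1), the claim follows.

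Exchanging $x$ with $y$ and the label $1$ with $2$ gives the mirror statement: if $b=1$, then $B=2$ and $d',q_4,D''\in\{2,3\}$. Now $B\in\{2,3\}$, symmetrically $b\in\{1,3\}$, and $b\neq B$ because of the double point $(1,1)$. So $B=2$ or $b=1$, and hence both hold. At $(2,2)$, one chain then has its labels in $\{1,3\}$ and the other has its labels in $\{2,3\}$. They cannot carry the same two labels, which contradicts Theorem \ref{thm_cells}.
\end{poof}

\section{Lattice Quotients}\label{sec_quotient}

For a lattice congruence $\Theta$ of $L$, we write $[x]$ for the class of $x$. Each class $X$ is an interval, and $X\mapsto\max X$ is an order-preserving map from $L/\Theta$ to $L$. We begin with a condition under which SB-labellings descend to quotients.

\begin{proposition}\label{prop_descend}
Let $L$ be a meet-semidistributive lattice with an SB-labelling $\lambda$ in which perspective edges have equal labels. Then every quotient $L/\Theta$ has an SB-labelling.
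\end{proposition}

\begin{poof}
An edge $x\lessdot y$ is perspective to the unique edge going up from $\kappa(x,y)$, so its label depends only on $\kappa(x,y)$.

Let $X\lessdot Y$ in $L/\Theta$. There is an edge $x\lessdot y$ with $x\in X$ and $y\in Y$: take $x=\max X$ and let $y$ be minimal among the elements of $Y$ above $x$. For any edge from $X$ to $Y$, the element $\kappa(x,y)$ is the greatest $z$ with $[z]\wedge Y=X$. Indeed, it satisfies this equation, and any solution has $z\vee x\in K(x,y)$. So all such edges have the same label, which we assign to $X\lessdot Y$.

Let $Y\neq Z$ cover $X$, and let $y\in Y$ and $z\in Z$ cover $x=\max X$. Then $\lambda(x,y)\neq\lambda(x,z)$. Given a maximal chain $C$ of $[X,Y\vee Z]$, refine $\{(\max U)\wedge(y\vee z):\ U\in C\}$ to a maximal chain of $[x,y\vee z]$. The edges of this chain not contracted by $\Theta$ map onto the edges of $C$. So $C$ has no labels other than $\lambda(x,y)$ and $\lambda(x,z)$. The edge $u\lessdot v$ along which the refined chain leaves $K(x,y)$ has label $\lambda(x,y)$. It is not contracted, since $u\wedge y=x$ and $v\wedge y=y$. Thus $\lambda(x,y)$ occurs on $C$, and so does $\lambda(x,z)$. Now apply Theorem \ref{thm_cells}.
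\end{poof}

The labels in the next proof come from the usual supersolvable filtration of the reflection arrangement; compare \cite{BEZ} Section 4.

\medskip

\begin{poof}(of Theorem \ref{thm_main_quotient}(1))
The weak order is the poset of chambers of the reflection arrangement, which is simplicial and hence bineighborly. Take the positive roots to be $e_k-e_j$ for $j<k$, together with $e_k+e_j$ and $e_k$ in type $B$. Call $k$ the \emph{level} of these roots, and label each edge by the level of the hyperplane it crosses. Perspective edges cross the same hyperplane, so they have the same label.

Consider the cell around a face $F$, and let $\beta,\beta'$ be the positive roots of its two bottom edges. Every positive root orthogonal to $F$ is a nonnegative combination of $\beta$ and $\beta'$. If these two had the same level $k$, then all such roots would have level $k$. But $\beta-\beta'$ would be a nonzero multiple of a root of lower level orthogonal to $F$. So the two levels differ, and every other root of the cell has the larger of them. By Theorem \ref{thm_cells} we have an SB-labelling, and Proposition \ref{prop_descend} applies.
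\end{poof}

For the second part we use the cluster model of the Cambrian lattice of a Coxeter element $c=c_1\cdots c_n$. Let $w_1\cdots w_N$ be the $c$-sorting word of the longest element. Order the almost positive roots as
$$-\alpha_{c_1}<\cdots<-\alpha_{c_n}<\alpha_{w_1}<w_1(\alpha_{w_2})<\cdots<w_1\cdots w_{N-1}(\alpha_{w_N}).$$
A \emph{cluster} is a set of $n$ pairwise $c$-compatible roots. The Hasse diagram of the Cambrian lattice has the clusters as vertices, and its upward edges replace one root of a cluster by a later one (\cite{CLS} Theorem 2.2 and \cite{PS} Section 6; see also \cite{RS}).

We need two properties of compatibility (\cite{CLS} Section 2.3). First, $-\alpha_s$ is compatible with exactly those roots that do not involve $\alpha_s$. Second, compatibility is invariant under $\sigma_{c_1}\cdots\sigma_{c_n}$, where $\sigma_s$ fixes the negative simple roots other than $-\alpha_s$ and acts as $s$ on the remaining roots.

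\begin{proposition}\label{prop_D4}
In type $D_4$, with $s_0$ the central generator, the Cambrian lattice of $c=s_1s_2s_3s_0$ has no SB-labelling.
\end{proposition}

\begin{poof}
Throughout, $(i,j,l)$ is an arbitrary permutation of $(1,2,3)$. The sorting word is $c^3$. Name the almost positive roots $i_k$ and $z_k$ as follows.
$$\begin{array}{c|cccc}
k&0&1&2&3\\ \hline
i_k&-\alpha_i&\alpha_i&\alpha_0+\alpha_j+\alpha_l&\alpha_0+\alpha_i\\
z_k&-\alpha_0&\alpha_0+\alpha_1+\alpha_2+\alpha_3&2\alpha_0+\alpha_1+\alpha_2+\alpha_3&\alpha_0
\end{array}$$
They are ordered by $k$, with $z_k$ following $1_k,2_k,3_k$. The map $\sigma_1\sigma_2\sigma_3\sigma_0$ adds one to $k$ modulo $4$. Hence, with subscripts modulo $4$, the root $z_k$ is compatible with $i_k$ and $i_{k+1}$, and $i_k$ is compatible with $j_{k-1}$, $j_k$, $j_{k+1}$ and $i_{k+2}$.

Suppose $\lambda$ is an SB-labelling. For $k=0,1,2$, the eight clusters containing $z_k$ form a cube, whose edges in direction $i$ replace $i_k$ by $i_{k+1}$. In each cube, parallel edges have the same label and the three directions have distinct labels. Call the label of direction $i$ in the three cubes $i$, $f(i)$ and $g(i)$, respectively.

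We denote an edge by the three roots common to its ends. Each row of the next table lists a pair $F$ and roots $m_1<\cdots<m_5$ such that $F$ forms a cluster with any two cyclically consecutive $m$'s. These five clusters form a pentagon. One of its chains has edges $Fm_2,Fm_3,Fm_4$, and the other has edges $Fm_1,Fm_5$. By Lemma \ref{lem_transfer}, $\lambda(Fm_5)=\lambda(Fm_2)$, and the longer chain carries exactly two labels.
$$\begin{array}{c|l|l}
F&m_1,\ldots,m_5&\lambda(Fm_2),\ \lambda(Fm_3),\ \lambda(Fm_4)\\ \hline
j_1l_1&i_0,\ z_0,\ i_1,\ z_1,\ i_2&i,\ \lambda(1_12_13_1),\ f(i)\\
j_1i_2&i_0,\ l_1,\ z_1,\ l_2,\ j_3&i,\ \ldots\\
i_2j_3&i_0,\ j_1,\ l_2,\ z_2,\ l_3&i,\ f(j),\ g(l)\\
j_3l_3&i_0,\ i_2,\ z_2,\ i_3,\ z_3&i,\ g(i),\ \lambda(1_32_33_3)\\
i_2l_2&j_1,\ z_1,\ j_2,\ z_2,\ j_3&f(j),\ \ldots
\end{array}$$
To verify the last column, note that edges containing some $z_k$ are cube edges. In rows two to four, $Fm_2$ is the edge $Fm_5$ of the preceding row. The edge $Fm_3$ of row three is the edge $Fm_5$ of row five.

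By rows one and four and Lemma \ref{lem_fixed}, both $f$ and $g$ have a fixed point. By row three, every set $\{i,f(j),g(l)\}$ has two elements. We may assume $f(3)=3$. Taking $j=3$ gives $g(2)\in\{1,3\}$ and $g(1)\in\{2,3\}$. So the fixed point of $g$ is $3$, and $g(2)=1$. Taking $(i,j,l)=(2,1,3)$ then gives $f(1)=2$. But now $\{3,f(1),g(2)\}$ has three elements, a contradiction.
\end{poof}

\begin{poof}(of Theorem \ref{thm_main_quotient}(2))
The group $W$ has a standard parabolic subgroup $W'$ of type $D_4$. Choose a Coxeter element $c$ of $W$ whose word begins with the element $c'$ of $W'$ used in Proposition \ref{prop_D4}. The Cambrian lattice of $c$ is the weak order on the $c$-sortable elements \cite{ReadingSortable}. Those lying in $W'$ are the $c'$-sortable elements, and they form a lower interval. This interval has no SB-labelling.
\end{poof}

\section{Doubling}\label{sec_doubling}

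Let $\Rcal$ be a family of pairwise disjoint intervals of a lattice $P$. Doubling them one after another gives a lattice $P[\Rcal]$, in which each element $p$ of a member of $\Rcal$ is replaced by two elements $p^-\lessdot p^+$. Elements over distinct points of $P$ compare as they do in $P$, except that $p^+\nleq q^-$ when $p$ and $q$ lie in the same member of $\Rcal$. The projection to $P$ is a lattice homomorphism. We set $p^-=p^+=p$ if $p$ is not doubled.

The edges $p^-\lessdot p^+$ will be called \emph{new}. Every other edge of $P[\Rcal]$ lifts an edge $p\lessdot q$ of $P$. There are two lifts, $p^-\lessdot q^-$ and $p^+\lessdot q^+$, if $p$ and $q$ lie in the same member of $\Rcal$, and otherwise just one, $p^+\lessdot q^-$.

A lattice is \emph{congruence-uniform} if it arises from the one-element lattice by repeatedly doubling intervals. Such lattices are semidistributive \cite{Day}. The class contains the distributive lattices and is closed under products.

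Our reduction is built from a lattice $G$ modelled on the first row of the table in Proposition \ref{prop_D4}. It consists of a lower cube $\{S:\ S\subseteq[3]\}$, an upper cube $\{S':\ S\subseteq[3]\}$, and elements $m_1,m_2,m_3,t_2,t_3,t_4$. Besides the cube edges, it has edges
$$[3]\lessdot\emptyset',\qquad [3]-\{i\}\lessdot m_i\lessdot\{i\}',\qquad t_1\lessdot t_2\lessdot t_3\lessdot t_4,\quad\mbox{where }t_1=[3]'.$$
To see that $G$ is a lattice, take the poset on $a_1,a_2,a_3,b_1,b_2,b_3$ with $a_i<b_j$ for $i\neq j$, and put a three-element chain on top. Then $G$ is its distributive lattice of order ideals, doubled at the single element $\{a_1,a_2,a_3\}$. The cells of $G$ are the squares of the two cubes and the three pentagons from $[3]-\{i\}$ to $\{i\}'$.

Put $I_0=\{t_1\}$ and $I_i=[m_i,t_i]$ for $i=1,2,3$. An edge \emph{enters} an interval if only its upper end is in the interval, and \emph{leaves} it if only its lower end is. Exactly one edge leaves each of our four intervals, and it lies on the chain from $t_1$ to $t_4$. No entering edge lies on that chain. For $i\geq1$, the edges entering $I_i$ are $[3]-\{i\}\lessdot m_i$ and the edges of the upper cube in direction $i$.

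Given a labelling, call one of these intervals \emph{mixed} if its entering edges do not all have the same label. Call it \emph{sealed} by the label $s$ if all edges entering or leaving it have label $s$ and no edge inside it does.

\begin{lemma}\label{lem_gadget}
\begin{enumerate}
\item In every SB-labelling of $G$, the interval $I_0$ is mixed, and so is at least one of $I_1,I_2,I_3$.
\item For each $k\in[3]$ there is an SB-labelling of $G$ with three labels in which $I_i$ is sealed for both $i\in[3]-\{k\}$.
\end{enumerate}
\end{lemma}

\begin{poof}
(1) Let direction $i$ have label $i$ in the lower cube and $f(i)$ in the upper cube. Since $f$ is injective, $I_0$ is mixed. Let $w$ label $[3]\lessdot\emptyset'$. The long chain of the $i$th pentagon reads $i,w,f(i)$, so $f(k)=k$ for some $k$ by Lemma \ref{lem_fixed}. By (SB1), the edge $[3]-\{k\}\lessdot m_k$ does not have label $k$. Hence $I_k$ is mixed.

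(2) Let $f$ be the transposition of $[3]$ fixing $k$, and choose $w\in[3]-\{k\}$. Label the cubes and the edge between them as in (1). Label the chain $[3]-\{i\}\lessdot m_i\lessdot\{i\}'$ by $f(i),i$ if $i\neq k$, and by $w,k$ if $i=k$. Label $t_i\lessdot t_{i+1}$ by $f(i)$. The squares and pentagons satisfy Theorem \ref{thm_cells}, and $I_i$ is sealed by $f(i)$ for $i\neq k$.
\end{poof}

Let $\varphi$ be a formula in conjunctive normal form in which each clause has three literals, in three distinct variables. Form $L_1$ by stacking one copy $G_x$ of $G$ for each variable $x$, identifying the top of each copy with the bottom of the next. Form $L_2$ in the same way from one copy $G_C$ for each clause $C$ and one extra copy $G_*$. Write $I_i(x)$, $I_i(C)$ and $I_i(*)$ for the intervals in these copies. Let $P=L_1\times L_2$, and let $\Rcal$ consist of the intervals
$$\begin{array}{ll}
I_3(x)\times I_0(*)&\mbox{for each variable }x,\\
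I_2(x)\times I_j(C)&\mbox{if the $j$th literal of $C$ is }x,\\
I_1(x)\times I_j(C)&\mbox{if the $j$th literal of $C$ is }\neg x.
\end{array}$$
No $I_i$ contains the top or bottom of $G$. So each block $G_x\times G_C$ or $G_x\times G_*$ meets at most one member of $\Rcal$, and the members are disjoint. Set $L_\varphi=P[\Rcal]$. Since $L_1$ and $L_2$ are distributive lattices doubled at some elements, $L_\varphi$ is congruence-uniform.

\begin{proposition}\label{prop_sound}
If $L_\varphi$ has an SB-labelling, then $\varphi$ is satisfiable.
\end{proposition}

\begin{poof}
By Lemma \ref{lem_transfer}, the two lifts of an edge inside a member $R$ of $\Rcal$ have equal labels, and all new edges over $R$ share one label $w_R$. In particular, each edge of $P$ has a well-defined label. The intervals $L_1\times\{\hat0\}$ and $\{\hat0\}\times L_2$ are not affected by the doublings, so they give SB-labellings of all the copies of $G$.

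Consider a square $e\times e'$ of $P$, where $e$ and $e'$ are edges of $L_1$ and $L_2$. It lifts to a square of $L_\varphi$, and so has equal labels on opposite edges, unless some $I\times J\in\Rcal$ meets it in just one of its two middle vertices. This exception occurs exactly when $e$ enters $I$ and $e'$ leaves $J$, or $e'$ enters $J$ and $e$ leaves $I$. In that case the square lifts to a pentagon, and Lemma \ref{lem_transfer} still shows that the two copies of the entering edge have equal labels. An edge $d$ of $L_1$ entering some $I_i(x)$ leaves none of these intervals. Hence the label $\lambda(d)$ of $d\times\{q\}$ is independent of $q\in L_2$. The same holds with the factors exchanged.

Claim: If $R=I\times J\in\Rcal$, then $I$ and $J$ are not both mixed.

Let $I\subseteq G_x$, and let $u$ and $u'$ be the edges leaving $I$ and $J$. By the previous paragraph, the label of $\{p\}\times u'$ has a constant value $\delta$ on the order ideal $\{p\in G_x:\ p\ngeq\min I\}$, and a constant value $\delta'$ on $I$. For each edge $d$ entering $I$, the pentagon over $d\times u'$ has chains labelled
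$$\lambda(d),\ w_R,\ \delta'\qquad\mbox{and}\qquad\delta,\ \lambda(d).$$
So $w_R,\delta'\in\{\lambda(d),\delta\}$. If $I$ is mixed, this holds for two values of $\lambda(d)$, whence $w_R=\delta=\delta'$. Thus $\{\max I\}\times u'$ has label $w_R$. If $J$ is also mixed, then so does $u\times\{\max J\}$. The lifts of these two edges both go up from $(\max R)^+$, contrary to (SB1). This proves the claim.

Since $I_0(*)$ is mixed, no $I_3(x)$ is mixed. So for each $x$, at least one of $I_1(x)$ and $I_2(x)$ is mixed. Declare $x$ true exactly when $I_1(x)$ is mixed. Given a clause $C$, choose $j\in[3]$ with $I_j(C)$ mixed. If the $j$th literal is $x$, then $I_2(x)$ is not mixed, so $x$ is true. If it is $\neg x$, then $I_1(x)$ is not mixed, so $x$ is false. In either case $C$ is satisfied.
\end{poof}

\begin{proposition}\label{prop_complete}
If $\varphi$ is satisfiable, then $L_\varphi$ has an SB-labelling with six labels.
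\end{proposition}

\begin{poof}
Fix a satisfying assignment, and label each copy of $G$ using Lemma \ref{lem_gadget}(2). For $G_x$, take $k=1$ if $x$ is true and $k=2$ if $x$ is false. For $G_C$, let $k$ be the position of a true literal. For $G_*$, take any $k$. Use the labels $1,2,3$ in $L_1$ and $4,5,6$ in $L_2$. Together these give an SB-labelling of $P$, and every $R\in\Rcal$ has a sealed factor. Choose one, and give its sealing label $s_R$ to all new edges over $R$. Give every other edge of $L_\varphi$ the label of its image in $P$.

We apply Theorem \ref{thm_cells}. A cell with bottom $p^-$, where $p\in R\in\Rcal$, lies in the interval $R\times\{-,+\}$. Since $s_R$ does not occur in $R$, our labelling is an SB-labelling on that interval.

Any other cell has the form $[p^+,y\vee z]$, where $y$ and $z$ project to distinct upper covers of $p$. These span a cell $Q=[p,q]$ of $P$. Apart from new edges, a maximal chain of $[p^+,y\vee z]$ has the labels of a maximal chain of $Q$. So it suffices to show that if a new edge over $R=I\times J$ occurs, then $s_R$ is a label in $Q$.

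In this situation $R$ meets $Q$. We have $p\notin R$, since otherwise $p^+$ lies below no new edge over $R$. We also have $q\notin R$, since otherwise $y\vee z\leq q^-$, and $q^-$ lies above no new edge over $R$. Write $Q=Q_1\times Q_2$, and assume by symmetry that $I$ is the chosen sealed factor.

Suppose $Q_1\subseteq I$. Then $Q_2$ meets $J$ but has neither end in $J$. So $Q_2$ is not a point or an edge, and must be a cell of $L_2$. It therefore lies in the interval $[\emptyset,t_1]$ of a copy of $G$. But $J$ meets that interval in an upward closed set, a contradiction. Thus $Q_1$ meets $I$ without being contained in it. Some edge of $Q_1$ then enters or leaves $I$, and this edge has label $s_R$.
\end{poof}

\begin{poof}(of Theorem \ref{thm_main_NP})
The problem is in NP by Theorem \ref{thm_cells}. For each pair of edges going up from a common element, one checks that their labels differ, that their cell has no other label, and that deleting the edges of either label leaves no upward path from the bottom of the cell to its top.

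Satisfiability is NP-complete for the formulas considered above \cite{GJ}. If $\varphi$ has $n$ variables and $m$ clauses, then the congruence-uniform lattice $L_\varphi$ has $O(nm)$ elements and can be constructed in polynomial time. By Propositions \ref{prop_sound} and \ref{prop_complete}, it has an SB-labelling if and only if $\varphi$ is satisfiable.
\end{poof}

\end{document}
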